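\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Weyl law for resonances generated by crossings]{Weyl Law and Distribution of Widths for Semiclassical Resonances Generated by Crossings}
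\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two non-trapping semiclassical Schr\"odinger operators on $\R^n$ are coupled by an interaction of order $h$. A classical particle can then stay trapped by hopping between the two levels where the potentials cross. Assuming that the trapped trajectories do not branch, we determine in every dimension the limit distribution of the resonances of width $\ord(h\log(1/h))$. Their number is given by the volume of the trapped set, and their widths are distributed like $\frac12h\log(1/h)$ times the frequency of the hops. The law holds with probability close to one after adding a random potential of size $\ord(h^\infty)$, and along a sequence $h\to0$ for generic smooth potentials. The corresponding upper bound needs neither perturbation nor genericity.
\end{abstract}

\maketitle

\section{Introduction}

The resonances of a semiclassical Schr\"odinger operator near a real energy reflect the classical trajectories trapped at that energy (see \cite{DyZw}). If there are none, a fixed complex neighbourhood of the energy is free of resonances when the potential is analytic \cite{HeSj}. When it is only smooth, this remains true in every strip of width $\ord(h\log(1/h))$ \cite{Ma}. In the presence of trapping, there are general upper bounds on the number of resonances \cite{SjZw1,SjZw2}, but asymptotic formulas are rare in dimension greater than one.

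In the systems arising from the Born--Oppenheimer approximation, a particle can also change level where two potentials cross. In dimension one, the effect on the resonances of a well was computed by Fujii\'e, Martinez and Watanabe \cite{FMW}, and by Assal, Fujii\'e and Higuchi \cite{AFH}. Higuchi \cite{Hi1,Hi2} found that crossings create resonances even when both levels are non-trapping: two trajectories forming a loop of period $T$ produce a string of resonances of width $T^{-1}h\log(1/h)$. These works use connection formulas for ordinary differential equations. In higher dimension one has resolvent estimates and resonance-free domains \cite{As,DFJ,Hi1}, and propagation results \cite{FLR,Ha,Ka}. To our knowledge, even the existence of resonances generated by two non-trapping levels was not known there, apart from problems that reduce to dimension one.

This raises the question: in dimension $n$, how many resonances does a crossing generate, and what are their widths? We answer it when the trapped hopping trajectories do not branch. They then form a volume-preserving flow on a set $\K$. We show that, generically, each cell of volume $(2\pi h)^n$ in $\K$ accounts for one resonance, of width $\nu h\log(1/h)$, where $2\nu$ is the mean number of hops per unit time. Nothing else is assumed about the flow, which may be integrable, chaotic or mixed, and glancing trajectories are allowed. A loop with two hops has $\nu=1/T$, as in \cite{Hi2}.

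Time averages are known to constrain the decay rates of damped waves \cite{Sj1} and the resonances of transmission problems \cite{Ga}. Here they give the whole limit distribution. The idea that a tiny random perturbation forces a Weyl law is due to Hager and Sj\"ostrand \cite{HaSj,Sj2}, and was applied to resonances in \cite{Sj3}. In particular, the iteration and the use of Jensen's formula in Lemma \ref{lem:prob} are adapted from \cite{Sj2}. We combine them with a comparison between the resonances and the singular values of the cut-off propagator at a large fixed time, which avoids any normal form at glancing points. This comparison is analogous to the description of the Brown measure by powers of an operator in \cite{HaSc}.

\section{Statement of the results}

Let $n\ge1$. On $L^2(\R^n;\C^2)$, consider
\[
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad
P_j=-h^2\Delta+V_j(x),\qquad W=r_0(x)+ir_1(x)\cdot hD_x .
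\]
We write $p_j=|\xi|^2+V_j$, $w=r_0+ir_1\cdot\xi$, $f=V_1-V_2$, $\supp W=\supp r_0\cup\supp r_1$, and
\[
\ell=\log(1/h).
\]
Fix a bounded open interval $I$ of energies and a ball $B=\{|x|<R\}$.

\medskip\noindent
\textbf{(A1)} There are constants $v_1,v_2<\inf I$ such that $V_j-v_j$, $r_0$ and the components of $r_1$ belong to $C_0^\infty(B;\R)$. Every energy in $\overline I$ is non-trapping for $p_1$ and for $p_2$.

\medskip\noindent
\textbf{(A2)} On the crossing set
\[
Y=\{(x,\xi);\ x\in\supp W,\ f(x)=0,\ p_1(x,\xi)\in\overline I\},
\]
one has $\nabla f\ne0$ everywhere, and $w\neq0$ almost everywhere for the surface measure.

\medskip
Let $Y_0\subset Y$ be the compact set, of surface measure zero, where $w=0$ or $\xi\cdot\nabla f=0$. The classical phase space is
\[
X=\{\rho=(x,\xi,j)\in T^*\R^n\times\{1,2\};\ p(\rho):=p_j(x,\xi)\in I\},
\]
with the measure $dx\,d\xi$ on each level. A \emph{hopping trajectory} is a curve $\gamma(t)=(x(t),\xi(t),j(t))$ in $X$ with the following properties. The point $(x(t),\xi(t))$ is continuous, avoids $Y_0$ and follows the Hamiltonian field $H_{p_{j(t)}}$. The level $j(t)$ is piecewise constant and right-continuous, and may change only when $(x(t),\xi(t))\in Y$. Such a change is a \emph{hop}.

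\medskip\noindent
\textbf{(A3)} There is $\tau\ge1$ such that two hopping trajectories which lie over $B$ during $[-\tau,\tau]$ and agree at time $0$ agree on $[-1,1]$.

\medskip
In other words, at most one of the two choices at a crossing keeps the particle trapped. This holds whenever each trajectory of $H_{p_1}$ or $H_{p_2}$ meets $Y$ at most twice, as in \cite{Hi2}. Indeed, for $\tau$ large, non-trapping forces a hop before time $-1$ and a hop after time $1$, and between these two the particle must hop at every crossing.

Let $\K\subset X$ be the union of the hopping trajectories that are defined on $\R$ and stay over $B$. Let $n_t(\rho)$ be the number of hops during $(0,t]$ of the one that passes through $\rho\in\K$ at time $0$. We check in \S\ref{ss:flow} that these trajectories form a volume-preserving flow and that $n_1$ is integrable. By Birkhoff's theorem,
\[
\nu(\rho)=\lim_{t\to+\infty}\frac{n_t(\rho)}{2t}
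\]
exists and is finite almost everywhere on $\K$. It has a positive lower bound by (A1).

Let $Q$ be a bounded real diagonal potential supported in $B$. The resonances of $P+Q$ near $I$ are the eigenvalues of the distorted operator $P_\theta+Q$ of \S\ref{ss:dist}, counted with algebraic multiplicity \cite{DyZw,SjZw1}. We compare the two measures on $I\times[0,\infty)$ given by
\[
\int\Phi\,d\mu_h^Q=(2\pi h)^n\sum_z\Phi\Big(\re z,\frac{|\im z|}{h\ell}\Big),
\qquad
\int\Phi\,d\mu_0=\int_\K\Phi\big(p(\rho),\nu(\rho)\big)\,d\rho .
\]
The sum runs over the resonances with $\re z\in I$ and $|\im z|\le h^{1/2}$. We write $\mu_h$ when $Q=0$.

Fix $s>n$ and a real function $\chi_0\in C_0^\infty(B)$ equal to $1$ on $\supp W$. Define the random potential
\[
q_\omega=\diag(q_1,q_2),\qquad q_j=\chi_0\sum_{k\in\mathbb Z^n}\langle k\rangle^{-s}\omega_{j,k}\,e_k,
\qquad e_k(x)=\cos\frac{\pi k\cdot x}R+\sin\frac{\pi k\cdot x}R,
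\]
where the $\omega_{j,k}$ are independent and uniform on $[-1,1]$. It is real and does not depend on $h$.

\begin{thm}\label{th:1}
Assume \textup{(A1)--(A3)}. Let $\Phi$ be continuous and compactly supported in $I\times[0,\infty)$, and let $\e,\beta>0$. There is $N_0$ such that, for every $N\ge N_0$ and every $h$ small enough depending on $N$,
\[
\Big|\int\Phi\,d\mu_h^{Q}-\int\Phi\,d\mu_0\Big|\le\e,\qquad Q=h^Nq_\omega,
\]
with probability at least $1-h^\beta$.
\end{thm}

\begin{thm}\label{th:2}
\textup{(i)} Under \textup{(A1)--(A3)}, for every continuous $\varphi\ge0$ compactly supported in $I$,
\[
\limsup_{h\to0}\int(\varphi(E)-y)_+\,d\mu_h(E,y)\le\int(\varphi(E)-y)_+\,d\mu_0(E,y).
\]
\textup{(ii)} Fix $W$, $v_1$, $v_2$, $I$, and a closed ball $B'\subset B$ whose interior contains $\supp W$. In the Fr\'echet space of real smooth pairs $(V_1-v_1,V_2-v_2)$ supported in $B'$, there is a residual set with the following property. If a pair in this set satisfies \textup{(A1)--(A3)}, then $\mu_{h_k}\to\mu_0$ vaguely along some sequence $h_k\to0$.
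\end{thm}

By a diagonal argument, one can let $N=N(h)$ tend slowly to infinity in Theorem \ref{th:1}. The perturbation is then $\ord(h^\infty)$ and, with probability $1-\ord(h^\infty)$, the number of resonances satisfies
\begin{equation}\label{eq:weyl}
\#\big\{z\in J-ih\ell\,[M_1,M_2]\big\}
=\frac{\vol\{\rho\in\K;\ p(\rho)\in J,\ M_1\le\nu(\rho)\le M_2\}+o(1)}{(2\pi h)^n}.
\end{equation}
Here $J\Subset I$ is any interval, and $M_1<M_2$ are any numbers for which the sets $\{\nu=M_i\}$ have measure zero. In the situation of Theorem \ref{th:2}(ii), formula \eqref{eq:weyl} holds for $P$ itself along $h_k$. Without genericity, Theorem \ref{th:2}(i) bounds the left side by $(2\pi h)^{-n}(\vol(\K\cap p^{-1}(J))+o(1))$, and by $o(h^{-n})$ if $M_2<\operatorname{ess\,inf}\nu$.

\medskip\noindent
\emph{Example: a well of the upper level.} Let $V_1(0)=V_2(0)=E_c>\max(v_1,v_2)$ be a non-trapping energy for both levels. Suppose that $\nabla V_1(0)$ and $\nabla V_2(0)$ are non-zero with opposite directions, and that $V_+=\max(V_1,V_2)$ has a strict local minimum at $0$. Take $W$ supported near $0$ with $r_0(0)\ne0$, and then $I$ just above $E_c$.

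The set $Y$ is then as close as we wish to $(0,0)$. In a neighbourhood of this point $w\ne0$ and $H_{p_1}^2f<0<H_{p_2}^2f$. By non-trapping, a Hamiltonian trajectory from $Y$ that leaves this neighbourhood does not return to $Y$. So it meets $Y$ at most twice, and lies on the upper level in between. Thus (A1)--(A3) hold, and they persist under $C^2$-small perturbations of the potentials. Up to a null set, $\K$ is the upper level over the well. (As for billiards, Poincar\'e recurrence excludes accumulation of crossings almost everywhere.)

Put $O_E=\{x\in\supp W;\ V_+(x)<E\}$, and let $b_k$ be the volume of the unit ball of $\R^k$. The limit density of real parts is $\frac n2b_n\int_{O_E}(E-V_+)^{n/2-1}dx$. The integral of $\nu$ is half the flux through $Y$, so the mean rescaled width at energy $E$ is
\[
\overline\nu(E)=\frac{2b_{n-1}}{n\,b_n}\;
\frac{\int_{O_E\cap\{V_1=V_2\}}(E-V_+)^{(n-1)/2}\,dS}{\int_{O_E}(E-V_+)^{n/2-1}\,dx}.
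\]
For $n=1$ this is $1/T$. If the flow is ergodic on almost every energy surface, $\mu_0$ is carried by the curve $y=\overline\nu(E)$.

Such potentials exist in every dimension. Let $e=(1,0,\dots,0)$. Let $a>0$ be smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree one, with $a(-1,x')=1-|x'|^2$ for small $x'$. Let $u\in C_0^\infty([0,\infty))$ be non-increasing and constant near $0$, with $u(1)=1$ and $u'(1)<0$. Take $V_1(x)=u(a(x-e))$ and $V_2(x)=V_1(-x_1,x')$. The energy $E_c=1$ is non-trapping, since $(x\mp e)\cdot\xi$ are escape functions.

\medskip
We do not know whether \eqref{eq:weyl} holds for every unperturbed operator, and we do not determine the limit when trapped trajectories branch.

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}

Call \emph{profile} a real polynomial $\varphi$ that is negative on $\R\setminus I$ and tends to $-\infty$ at $\pm\infty$. Until \S\ref{ss:end} we fix a profile, and $\psi\in C_0^\infty(I;[0,1])$ equal to $1$ near $\{\varphi\ge0\}$. Set
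\begin{gather*}
\Lambda_h(Q)=\int(\varphi(E)-y)_+\,d\mu_h^Q,\qquad \Lambda_0=\int(\varphi(E)-y)_+\,d\mu_0,\\
g(z)=z+ih\ell\varphi(z),\qquad F_t(z)=e^{-itg(z)/h}=e^{-itz/h}h^{-t\varphi(z)} .
\end{gather*}
We compare both $\Lambda_h(Q)$ and $\Lambda_0$ with the singular values of $F_t(P)$, cut off in space. The limit $h\to0$ is always taken first. The constants implicit in $\ord(\cdot)$ may depend on all fixed parameters, but those written $C,c$ do not depend on $t$, $N$ or $\beta$.

\subsection{Notation and tools}\label{ss:tools}
We use the semiclassical calculus of \cite{DiSj,Zw}, and write $U(t)=e^{-itP/h}$ and $P=P^0+h\W$, with $P^0=\diag(P_1,P_2)$.

For a bounded operator $T$, let $s_1(T)\ge s_2(T)\ge\dots$ be its singular values (approximation numbers), and put
\[
\LL(T)=\sum_i\log^+s_i(T).
\]
For trace class operators one has the inequality of Rotfel'd and Seiler--Simon \cite{SeSi}:
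\begin{equation}\label{eq:rot}
\sum_i\log(1+s_i(T+T'))\le\sum_i\log(1+s_i(T))+\sum_i\log(1+s_i(T')).
\end{equation}
Suppose next that $T$ and $T'$ have norm $\ord(h^{-a})$, and rank $\ord(h^{-n})$ modulo operators of norm $\le1/2$. If $T-T'$ has rank $r\le\e h^{-n}$ modulo $\ord(1)$, then $s_{i+r}(T)\le s_i(T')+\ord(1)$ and conversely. Hence
\begin{equation}\label{eq:stab}
|\LL(T)-\LL(T')|\le a\e h^{-n}\ell+\ord(h^{-n}).
\end{equation}

Let $D\subset T^*\R^n$ be open and bounded, and let $a\in C_0^\infty(D;\R)$ equal $1$ near a compact set $K$. By the functional calculus, the orthogonal projection $\Pi=\mathbf 1_{[1/2,\infty)}(a^w)$ is microlocalized in $D$, equals the identity microlocally near $K$, and satisfies
\begin{equation}\label{eq:rank}
\vol K-o(1)\le(2\pi h)^n\operatorname{rank}\Pi\le\vol D+o(1).
\end{equation}
In particular, a polynomially bounded operator microlocalized in a compact set of volume $\le\e$ has rank $\le C\e h^{-n}$ modulo $\ord(h^\infty)$.

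Away from $\{x\in\supp W,\ f(x)=0\}$, the system decouples to all orders \cite{Ta}. There is a microlocally unitary pseudodifferential operator $\D=1+\ord(h)$ such that $\D^*P\D$ is microlocally diagonal, with principal symbols $p_1,p_2$. Indeed, each step of the construction divides by $f$ a symbol supported over $\supp W$. Let $X'$ be the part of $X$ where $(x,\xi)\notin Y$. For $a\in C_0^\infty(X')$ put
\[
\Op(a)=\D\diag\big(a(\cdot,1)^w,a(\cdot,2)^w\big)\D^*.
\]
This gives projections satisfying \eqref{eq:rank} for subsets of $X'$ as well.

A polynomially bounded family $u$ is \emph{carried by} a compact set $K\subset X'$ if $\Op(a)u=u+\ord(h^\infty)$ whenever $a=1$ near $K$. We use the same term for operators, and understand estimates on such families modulo $\ord(h^\infty)$. By Egorov's theorem, $U(t)$ moves carriers along the Hamiltonian flows as long as they avoid $Y$.

Finally, let $b=\psi h^{-t\varphi}$, so that $\psi(P)F_t(P)=U(t)b(P)$. Each derivative of $b$ costs only a factor $\ell$. Hence $b(P)$ is, modulo $\ord(h^\infty)$, a superposition of the $U(t')$ with $|t'|\le h^{1/2}$, and it preserves carriers. By the spectral theorem, if $u$ is carried by $K$, then
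\begin{equation}\label{eq:b}
\min_{p(K)}b\;\|u\|\le\|b(P)u\|\le\max_{p(K)}b\;\|u\|,
\end{equation}
where $p(K)$ stands for an arbitrarily small neighbourhood of this set.

\subsection{The hopping flow}\label{ss:flow}
The motion outside $B$ is free, so a hopping trajectory that leaves $B$ does not return.

Let $\gamma$ be a hopping trajectory on a compact interval, with $\gamma(0)\in X'$. Its crossings are transversal. So for $\rho$ near $\gamma(0)$ there is a \emph{deformation} $\gamma^\rho$, which passes through $\rho$ at time $0$ and makes the same choices at the crossings. If $\gamma(t)\in X'$, the map $\kappa_\gamma:\rho\mapsto\gamma^\rho(t)$ is a local diffeomorphism. It preserves volume, because $H_{p_1}f=H_{p_2}f$, so that the two fields have the same flux through $Y$. For fixed $t$, the points from which some hopping trajectory reaches $Y$ at exactly time $t$ lie in a countable union of hypersurfaces.

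Iterating (A3) gives:
\begin{equation}\label{eq:uniq}
\parbox{0.82\linewidth}{two hopping trajectories that lie over $B$ during $[t_1-\tau,t_2+\tau]$ and agree at one time of $[t_1,t_2]$ agree on all of $[t_1,t_2]$.}
\end{equation}
Hence $\rho\in\K$ as soon as $\rho$ is the midpoint of arbitrarily long trajectories over $B$. In particular $\K\cap X'$ is a countable intersection of open sets. Moreover, outside a null set, the time $t$ map of $\K$ is locally the restriction of some $\kappa_\gamma$. Being bijective, it preserves volume. Finally, $\int_\K n_1$ is at most twice the flux through $Y$, which is finite.

\subsection{Propagation through the crossings}
The first lemma is an operator form of the known fact that a hop has amplitude $h^{1/2}$ (compare \cite{FLR,FMW,Ha}). We give a proof because we need it modulo $\ord(h^\infty)$.

\begin{lemma}\label{lem:cross}
Let $\rho_0\in Y\setminus Y_0$ have energy in $I$, let $j\in\{1,2\}$, and let $\delta>0$ be small. For $i=1,2$, let $\gamma_i$ be the trajectory on $[0,2\delta]$ that reaches $\rho_0$ at time $\delta$ on level $j$ and leaves on level $i$. If $u$ is carried by a compact set $K$ close enough to their common starting point, then
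\[
U(2\delta)u=u_1+u_2+\ord(h^\infty),\qquad \|u_j\|\asymp\|u\|,\qquad\|u_{3-j}\|\asymp h^{1/2}\|u\|,
\]
where $u_i$ depends linearly on $u$ and is carried by $\kappa_{\gamma_i}(K)$.
\end{lemma}

\begin{proof}
Put $\W(s)=e^{isP^0/h}\W a_0^we^{-isP^0/h}$, where $a_0$ has small support and equals $1$ near $\rho_0$. For small $s$, the lower left entry of $\W(s)$ has, modulo $\ord(h^\infty)$, the kernel
\[
(2\pi h)^{-n}\int e^{i(\phi(s,x,\eta)-y\cdot\eta)/h}a(s,x,\eta;h)\,d\eta,
\qquad \p_s\phi=-f\circ\exp(sH_{p_1})(\p_\eta\phi,\eta),
\]
with $\phi|_{s=0}=x\cdot\eta$ and $a|_{s=0}=\overline wa_0+\ord(h)$. The other off-diagonal entry is similar. At $s=0$,
\[
\p_s\phi=-f(x),\qquad \p_s\p_\eta\phi=0,\qquad \p_s^2\phi=-2\eta\cdot\nabla f(x)\ne0 .
\]
Let $\vartheta\in C_0^\infty(\R)$ have small support and equal $1$ near $0$. Apply stationary phase in $s$ to
\begin{equation}\label{eq:fio}
\int\vartheta(s)e^{is\lambda}\W(s)\,ds,\qquad|\lambda|\le h^{-1/2}.
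\end{equation}
The mixed Hessian in $(x,\eta)$ of the critical value is close to the identity. So the off-diagonal entries of \eqref{eq:fio} are $h^{1/2}$ times Fourier integral operators of order zero, associated with canonical graphs and elliptic at $\rho_0$. In particular \eqref{eq:fio} is $\ord(h^{1/2})$, uniformly in $\lambda$.

Up to an error $\ord(h^{1/2})$ in $L^1$, the indicator of a bounded interval equals a function whose Fourier transform is supported in $|\lambda|\le h^{-1/2}$ and has $L^1$ norm $\ord(\ell)$. Therefore $\int_s^{s'}\W(s_1)\,ds_1=\ord(h^{1/2}\ell)$, uniformly for $|s|,|s'|\le2\delta$. Consider the Dyson terms
\[
\Omega_k(s',s)=(-i)^k\int_{s<s_1<\dots<s_k<s'}\W(s_k)\cdots\W(s_1)\,ds_1\cdots ds_k .
\]
Integrating first in $s_1,s_3,\dots$, each between its neighbours, we get
\begin{equation}\label{eq:dyson}
\Omega_k=\ord\big((h^{1/2}\ell)^{\lceil k/2\rceil}\big).
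\end{equation}
Take $\delta$ small compared with the size of $\{a_0=1\}$. By Egorov's theorem, $a_0^w$ then has no effect, modulo $\ord(h^\infty)$, when $\Omega_k$ acts on functions microlocalized within $\ord(\delta)$ of $\rho_0$. By Duhamel's formula and unitarity, the remainder after the $k$-th term also obeys \eqref{eq:dyson}. So on such functions $\sum\Omega_k(s',s)$ is an asymptotic expansion of $e^{is'P^0/h}U(s'-s)e^{-isP^0/h}$.

We now locate $U(2\delta)u$. Let $v(t)=\vartheta_0(t)U(t)u$, where $\vartheta_0$ is smooth, vanishes for $t\le0$ and equals $1$ for $t\ge\delta/2$. By the above, $v\sim\sum v^{(k)}$ for $t<3\delta$, where the $v^{(k)}$ are the forward solutions of
\[
(hD_t+P^0)v^{(0)}=(hD_t\vartheta_0)U(t)u,\qquad (hD_t+P^0)v^{(k+1)}=-h\W v^{(k)}.
\]
Lift the hopping trajectories issued from $K$ to $T^*(\R_t\times\R^n)$, the variable dual to $t$ being minus their energy. Their union contains the wave front set of the first right-hand side. It meets both characteristic sets at once only over $Y$, and there it contains both forward continuations. By the scalar propagation theorem, it contains the wave front set of each $v^{(k)}$, hence that of $v$. Near $t=2\delta$ the system is decoupled and $p_1\ne p_2$, so the energy determines the level. Thus $U(2\delta)u$ is carried by $\kappa_{\gamma_1}(K)\cup\kappa_{\gamma_2}(K)$, and cutoffs $\Op(a)$ define $u_1$ and $u_2$.

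It remains to estimate the norms. Let $u'$ be $u$ with its component $3-j$ removed. Since $\D=1+\ord(h)$ and the even Dyson terms are diagonal,
\[
\|u_{3-j}\|=\|\Omega_1(\delta,-\delta)e^{-i\delta P^0/h}u'\|+\ord(h\ell^2)\|u\| .
\]
The function $e^{-i\delta P^0/h}u'$ is microlocalized near $\rho_0$, where $\p_s\phi\ne0$ for $|s|\ge\delta$ in $\supp\vartheta$. One integration by parts replaces $i\Omega_1(\delta,-\delta)$ by \eqref{eq:fio} with $\lambda=0$, up to $\ord(h)$. Ellipticity gives the estimate of $u_{3-j}$, and unitarity that of $u_j$.
\end{proof}

The next lemma disposes of $Y_0$ at the cost of an operator of small rank. We write $k(\gamma)$ for the number of hops of $\gamma$.

\begin{lemma}\label{lem:tree}
Let $t,\e>0$. There are an integer $m$, an open set $\mathcal N\subset T^*\R^n$ with $(m+1)\vol\mathcal N\le\e$, and a subspace $Z$ of dimension $\le\e h^{-n}$ with the following property. Call a hopping trajectory on $[0,t]$ \emph{admissible} if it is outside $\mathcal N$ at the times $it/m$, $0\le i\le m$. For almost every $\rho\in X$, only finitely many admissible trajectories $\gamma$ start at $\rho$, and they end in $X'$. If $u$ is carried by a small enough closed ball $D$ centred at $\rho$, then
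\[
U(t)u=\sum_\gamma U_\gamma u+U_*u+\ord(h^\infty),\qquad \|U_\gamma u\|\asymp h^{k(\gamma)/2}\|u\| .
\]
Here $U_\gamma$ and $U_*$ are linear and $\ord(1)$, $U_\gamma u$ is carried by $\kappa_\gamma(D)$, and $U_*$ has its range in $Z$. The same holds backward in time.
\end{lemma}

\begin{proof}
Put $\eta=t/m$. Let $\mathcal N$ be the open neighbourhood of $Y_0$ of radius $(1+C)\eta$, where $C$ bounds the fields $H_{p_j}$ at energies in $I$. As $Y_0$ is a compact null subset of a hypersurface, its neighbourhoods of radius $\ord(\eta)$ have volume $o(\eta)$. By \eqref{eq:rank}, there is a projection $\Pi$ of rank $o(\eta)h^{-n}$ which is the identity on both components microlocally near $\overline{\mathcal N}$. Take $m$ large and $Z=\sum_{i=0}^m U(t-i\eta)\operatorname{Ran}\Pi$.

Starting from $\rho$, follow all possible choices, and stop a trajectory at the first time $i\eta$ at which it lies in $\mathcal N$. While it runs, it stays at distance $\ge\eta$ from $Y_0$. Its crossings are thus uniformly transversal, and separated in time by a positive constant. We obtain a finite tree. For almost every $\rho$, no branch is on $Y$ at a time $i\eta$. Apply Egorov's theorem and Lemma \ref{lem:cross} along each branch. A branch stopped at time $i\eta$ gives at that time a function microlocalized in $\mathcal N$, hence at time $t$ an element of $Z$ modulo $\ord(h^\infty)$. The other branches are the admissible ones.
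\end{proof}

\subsection{Singular values of the propagator}
Fix a smaller ball, concentric with $B$, that contains the supports in (A1). Then $\K$ lies over it. Below, $\chi\in C_0^\infty(B;[0,1])$ equals $1$ near its closure.

\begin{proposition}\label{prop:sv}
Let $S_t=\chi\psi(P)F_t(P)\chi$. There is a function $\e(t)$, independent of $\chi$ and tending to $0$ as $t\to\infty$, such that
\[
\limsup_{h\to0}\Big|\frac{(2\pi h)^n}{t\ell}\LL(S_t)-\Lambda_0\Big|\le\e(t).
\]
\end{proposition}

\begin{proof}
Fix $t$, and a number $\e>0$ that will tend to $0$ after $h$.

\emph{Upper bound.} Let $k_t(\rho)\in\mathbb N\cup\{\infty\}$ be the least number of hops of a hopping trajectory that lies over $B$ during $[-t/2,t/2]$ and passes through $\rho$ at time $0$. By deformation, $k_t\le k_t(\rho)$ near any $\rho\in X'$.

Write $S_t=\chi U(t/2)b(P)\cdot\widetilde\psi(P)U(t/2)\chi$, with $\widetilde\psi\in C_0^\infty(I)$ equal to $1$ on $\supp\psi$. Comparison with the free evolution outside $B$ shows that the second factor is microlocalized in a compact subset of $X$. By Vitali's theorem, we cover this set, up to measure $\e$, by finitely many small disjoint closed balls $D_\alpha\subset X'$. We choose them so that Lemma \ref{lem:tree} applies at their centres $\rho_\alpha$ for the times $\pm t/2$. Let $\Pi_\alpha$ be projections as in \eqref{eq:rank}, carried by $D_\alpha$ and equal to the identity on all but a proportion $\e$ of $D_\alpha$. Then
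\[
S_t=\sum_\alpha\big(\chi U(t/2)b(P)\Pi_\alpha\big)\big(\chi U(-t/2)\Pi_\alpha\big)^*
\]
modulo $\ord(h^\infty)$ and an operator of rank $\ord(\e)h^{-n}$.

Expand both factors by Lemma \ref{lem:tree}. The terms containing some $U_*$ add up to an operator of rank $\le2\e h^{-n}$, because the spaces $Z$ do not depend on $\alpha$. The branches that end outside $B$ are removed by $\chi$. By \eqref{eq:b}, what remains of the term $\alpha$ has norm
\[
\ord\big(h^{-t\varphi(p(\rho_\alpha))+k_t(\rho_\alpha)/2-\e}\big),
\]
and its rank is at most $\operatorname{rank}\Pi_\alpha$. We apply \eqref{eq:rot}, \eqref{eq:stab} and \eqref{eq:rank}, and let $\e\to0$:
\begin{equation}\label{eq:up}
\limsup_{h\to0}\frac{(2\pi h)^n}{t\ell}\LL(S_t)\le\int_X\Big(\varphi\circ p-\frac{k_t}{2t}\Big)_+d\rho .
\end{equation}
The integrand is bounded and supported over $B$. If $\rho\notin\K$, then $k_t(\rho)=\infty$ for large $t$. If $\rho\in\K$, then by \eqref{eq:uniq}, $k_t(\rho)$ is at least the number of hops of the trapped trajectory during $(-t/2+\tau,t/2-\tau]$. Forward and backward Birkhoff averages coincide, so $\liminf k_t/2t\ge\nu$ almost everywhere on $\K$. By Fatou's lemma, the upper limit of the right side of \eqref{eq:up} as $t\to\infty$ is at most $\Lambda_0$.

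\emph{Lower bound.} Apply Lemma \ref{lem:tree} for the time $t$. By invariance of the volume, the trapped trajectory is admissible outside a subset of $\K$ of measure $\le2\e$. Cover $\K$, up to measure $3\e$, by finitely many small disjoint closed balls $D_\alpha$. Their centres $\rho_\alpha\in\K$ are chosen so that the lemma applies and the trapped trajectory $\gamma_\alpha$ is admissible. We take $D_\alpha$ so small that the deformations $\gamma_\alpha^\rho$, $\rho\in D_\alpha$, lie over $B$ during $[-\tau,t+\tau]$. Then $n_t=n_t(\rho_\alpha)$ on $\K\cap D_\alpha$, by \eqref{eq:uniq}.

We claim that $\kappa_{\gamma_{\alpha'}}(D_{\alpha'})$ is disjoint from $\kappa_\gamma(D_\alpha)$, for $\gamma$ admissible from $\rho_\alpha$, unless $\alpha=\alpha'$ and $\gamma=\gamma_\alpha$. Suppose that $\gamma^\rho(t)=\gamma_{\alpha'}^{\rho'}(t)$ with $\rho\in D_\alpha$ and $\rho'\in D_{\alpha'}$. Extend $\gamma^\rho$ backward by $\gamma_\alpha^\rho$ and forward by $\gamma_{\alpha'}^{\rho'}$. The result lies over $B$ during $[-\tau,t+\tau]$, since its ends do. By \eqref{eq:uniq} it agrees on $[0,t]$ with both $\gamma_\alpha^\rho$ and $\gamma_{\alpha'}^{\rho'}$, which proves the claim.

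Put $a_\alpha=t\varphi(p(\rho_\alpha))-n_t(\rho_\alpha)/2-\e$, and keep only the indices with $a_\alpha>0$. Define $\Pi_\alpha$ as before. Their ranges are orthogonal modulo $\ord(h^\infty)$. On the sum of these ranges, $S_t$ differs by $\ord(h^\infty)$ and an operator of rank $\le\e h^{-n}$ from
\[
S'\Big(\sum_\alpha u_\alpha\Big)=\sum_{\alpha}\sum_\gamma\chi U_\gamma b(P)u_\alpha .
\]
By the claim, a cutoff $\Op(a)$ isolates the term $U_{\gamma_\alpha}b(P)u_\alpha$. By Lemma \ref{lem:tree} and \eqref{eq:b},
\[
\|S'u\|\gtrsim\max_\alpha h^{-a_\alpha}\|u_\alpha\|.
\]
The min-max principle gives $\LL(S')\ge\ell\sum_\alpha a_\alpha\operatorname{rank}\Pi_\alpha-\ord(h^{-n})$. Using \eqref{eq:stab} and \eqref{eq:rank}, and letting $\e\to0$, we obtain
\[
\liminf_{h\to0}\frac{(2\pi h)^n}{t\ell}\LL(S_t)\ge\int_\K\Big(\varphi\circ p-\frac{n_t}{2t}\Big)_+d\rho .
\]
The right side tends to $\Lambda_0$ by dominated convergence.
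\end{proof}

\subsection{The upper bound on the resonances}\label{ss:dist}
Let $\phi_0$ be smooth and radial, zero on $B$, with positive definite Hessian for $|x|>R$, and equal to $|x|^2/2$ plus a constant for large $|x|$. Distort $\R^n$ by $x\mapsto x+i\theta\nabla\phi_0(x)$, and conjugate by the square root of the Jacobian. The resulting operator $P_\theta$ is obtained from $P$ by replacing $-h^2\Delta$ with
\[
-h^2\operatorname{div}\big((1+i\theta\phi_0'')^{-2}\nabla\big)+h^2c_\theta(x),\qquad c_\theta\in C_0^\infty .
\]
Here $\theta>0$ is small, depending on $\varphi$ but not on $h$. The resonances near $I$ do not depend on $\theta$. For $z$ near $\overline I$ with $\im z>0$, one has $\chi(P_\theta-z)^{-1}\chi=\chi(P-z)^{-1}\chi$ \cite{DyZw,SjZw1}. We read off three properties.

First, $P_\theta$ equals its transpose, because $W$ is a real operator. Second, its principal symbols $p_{j,\theta}$ have non-positive imaginary part, and they take values in $\overline I$ only on the compact set
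\[
\Sigma=\{|x|\le R\}\cap\big(p_1^{-1}(\overline I)\cup p_2^{-1}(\overline I)\big).
\]
Third, for real $Q$ with $\|Q\|\le1$, the operator $P_\theta+Q$ is m-sectorial, with numerical range in $\{-\frac12-C\theta|\re z|\le\im z\le Ch^2\}$. So its spectrum lies in
\[
\mathcal S=\{-1-C\theta|\re z|\le\im z\le h\},
\]
and its resolvent is $\ord(1/h)$ on $\p\mathcal S$ and for $\im z\ge h/2$.

\medskip
We next reduce the problem to a matrix. Let $a\in C_0^\infty(\R;\R)$ be such that $a(|x|^2+|\xi|^2)=1$ near $\Sigma$. Using real Hermite functions, write $a^2(-h^2\Delta+|x|^2)=A\,{}^t\!A$ with $A:\C^d\to L^2(\R^n;\C^2)$ and $d=\ord(h^{-n})$. The operator $P_\theta-iA\,{}^t\!A-z$ is globally elliptic for $z$ in a fixed open rectangle $\Omega\supset\overline I$. Hence
\[
\widetilde R(z,Q)=(P_\theta+Q-iA\,{}^t\!A-z)^{-1},\qquad \M(z,Q)=1+i\,{}^t\!A\widetilde R(z,Q)A
\]
are holomorphic and uniformly bounded for $z\in\Omega$ and small complex diagonal $Q$. The matrix $\M$ is symmetric. For real $Q$, the zeros of $\det\M(\cdot,Q)$ are the resonances in $\Omega$, with multiplicities. The resolvent identity gives
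\begin{equation}\label{eq:res}
\M^{-1}=1-i\,{}^t\!A(P_\theta+Q-z)^{-1}A,\qquad
(P_\theta+Q-z)^{-1}=\widetilde R-i\widetilde RA\M^{-1}\,{}^t\!A\widetilde R .
\end{equation}
So $\M^{-1}=\ord(1/\im z)$ for $\im z\ge h$ and real $Q$. Consequently, for a fixed $z_0\in\Omega$ with $\im z_0>0$,
\begin{equation}\label{eq:jensen}
\log|\det\M|\le Ch^{-n}\ \text{ on }\Omega,\qquad \log|\det\M(z_0,Q)|\ge-Ch^{-n}.
\end{equation}
By Jensen's formula, a compact subset of $\Omega$ contains $\ord(h^{-n})$ resonances. Thus the measures $\mu_h^Q$ have uniformly bounded mass.

For small $\theta$, we have $\re\varphi(z)\le C-c|z|^2$ on $\mathcal S$. We can therefore define
\[
T_t(Q)=F_t(P_\theta+Q)=\frac1{2\pi i}\int_{\p\mathcal S}F_t(z)(z-P_\theta-Q)^{-1}dz .
\]

\begin{lemma}\label{lem:T}
Let $t$ be large, and let $Q$ be real with $\|Q\|\le h^{3+t\max\varphi_+}$. For small $h$, $T_t(Q)=T'+T''$ with $\operatorname{rank}T'\le C_0h^{-n}$ and $\|T''\|\le1/2$, where $C_0$ does not depend on $t$. Moreover, Proposition \ref{prop:sv} holds with $T_t(Q)$ in place of $S_t$, uniformly in $Q$.
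\end{lemma}

\begin{proof}
The resolvent identity gives $T_t(Q)-T_t(0)=\ord(h)$. The lower boundary of $\mathcal S$ contributes $\ord(h^\infty)$ to the integral. On $\supp(1-\psi)$ we have $\varphi(E)\le-c\langle E\rangle^2$. So, for large $t$, $T_t(Q)=T^\psi+o(1)$ in norm, where
\[
T^\psi=\frac1{2\pi i}\int_\R\psi(E)F_t(E+ih)(P_\theta-E-ih)^{-1}dE .
\]
Let $a\in C_0^\infty(T^*\R^n)$ equal $1$ near $\Sigma$. By the elliptic parametrix, $(1-a^w)(P_\theta-z)^{-1}$ agrees on $\overline I+ih$, modulo $\ord(h^\infty)$, with an operator that is holomorphic and bounded in a fixed neighbourhood of $\overline I$. Integrating by parts against $e^{-itE/h}$ gives $(1-a^w)T^\psi=\ord(h^\infty)$. The same holds on the other side, so $T^\psi=a^wT^\psi a^w+\ord(h^\infty)$. With \eqref{eq:rank}, this proves the first assertion.

Given $\e>0$, take $\supp a$ close to $\Sigma$ and $\chi$ equal to $1$ on most of $B$. Then $T^\psi-\chi T^\psi\chi$ has rank $\le\e h^{-n}$ modulo $\ord(h^\infty)$. In $\chi T^\psi\chi$ we may replace $P_\theta$ by $P$. The first step of the proof, applied to $P$, then gives $\chi T^\psi\chi=\chi F_t(P)\chi+o(1)=S_t+o(1)$. We conclude by \eqref{eq:stab}.
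\end{proof}

We have $\log|F_t|=t\im g/h$. The part of $\mathcal S$ where $\im g\ge0$ lies in $I+i[-Ch\ell,h]$, and there
\[
\im g(z)=\im z+h\ell\big(\varphi(\re z)+o(1)\big).
\]
Hence, summing over the resonances in $\Omega$,
\begin{equation}\label{eq:Lam}
\Lambda_h(Q)=\frac{(2\pi h)^n}{h\ell}\sum_z(\im g(z))_++o(1).
\end{equation}
For $Q$ as in Lemma \ref{lem:T} and $|\zeta|\le1$, put
\[
G(\zeta)=(1-\zeta T_t(Q))(1-\zeta T'')^{-1}=1-\zeta T'(1-\zeta T'')^{-1}.
\]
By the spectral mapping theorem, the zeros of $\det G$ are the numbers $1/F_t(z)$, where $z$ is a resonance with $\im g(z)\ge0$, and the multiplicities agree. Both $G-1$ and $G^{-1}-1$ have rank $\le C_0h^{-n}$. So at most $C_0h^{-n}$ singular values of $G^{\pm1}$ exceed $1$, and
\[
\log|\det G|=\LL(G)-\LL(G^{-1}),\qquad \LL(G)=\LL(T_t(Q))+\ord(h^{-n}).
\]
Since $\det G(0)=1$, Jensen's formula and \eqref{eq:Lam} give
\begin{equation}\label{eq:key}
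\Lambda_h(Q)=\frac{(2\pi h)^n}{t\ell}\Big(\LL(T_t(Q))-\frac1{2\pi}\int_{|\zeta|=1}\LL(G(\zeta)^{-1})\,|d\zeta|\Big)+o(1).
\end{equation}

\begin{proposition}\label{prop:up}
For every $\e>0$ there is $N_0$ such that $\Lambda_h(Q)\le\Lambda_0+\e$ for small $h$ and all real $Q$ with $\|Q\|\le h^{N_0}$.
\end{proposition}

\begin{proof}
Choose $t$ large with $\e(t)<\e$, drop the integral in \eqref{eq:key}, and use Lemma \ref{lem:T}.
\end{proof}

\subsection{The lower bound on the resonances}
We show that the integral in \eqref{eq:key} comes from the very small singular values of $\M$, and that the random potential lifts them. Write $s_i(z)=s_i(\M(z,0))$, and set
\[
u_N(z)=\sum_i\log\max(s_i(z),h^N),\qquad
\Theta_N(z)=u_N(z)-\log|\det\M(z,0)|=\sum_i\log^+\frac{h^N}{s_i(z)} .
\]
The function $u_N$ is subharmonic, being the maximum over $k$ of $\log\big(h^{N(d-k)}\|\bigwedge^k\M(z,0)\|\big)$.

Let $\vartheta\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. On $\Omega$ define
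\[
\Psi(z)=\vartheta(\im z/h)\,(\im g(z))_+,\qquad
d\sigma=\vartheta(\im z/h)\,|g'(z)|\,|dz|\ \text{ on the curve }\{\im g=0\}.
\]
Both are supported in $I+i[-Ch\ell,2h]$. We have $0\le\Psi\le Ch\ell$, and $\sigma$ has bounded mass. As $\im g$ is harmonic,
\begin{equation}\label{eq:green}
\Delta\Psi=\sigma+\big(\text{a function $\ord(\ell/h)$ supported in }h\le\im z\le2h\big).
\end{equation}

\begin{lemma}\label{lem:rev}
For every $N\ge2$,
\[
\liminf_{h\to0}\Big(\Lambda_h(0)+\frac{(2\pi h)^{n-1}}{\ell}\int\Theta_N\,d\sigma\Big)\ge\Lambda_0 .
\]
\end{lemma}

\begin{proof}
Fix a large $t$, take $Q=0$, and let $|\zeta|=1$. Since $g'=1+\ord(h\ell)$ on $\Omega$, the equation $\zeta F_t(z)=1$ has $\ord(1/h)$ roots there. They are simple and lie on $\{\im g=0\}$. For all but finitely many $\zeta$, none is a resonance. Move the upper boundary of $\mathcal S$ to a height in $[h/2,h]$ at distance $\ge h^3$ from the roots. Then $|1-\zeta F_t|\gtrsim h^2$ on the contour. Let $z_k$ be the roots inside it.

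The residues of $\zeta F_t/(1-\zeta F_t)$ at the $z_k$ are $\ord(h)$. The functional calculus and \eqref{eq:res} give
\begin{align*}
(1-\zeta T_t(0))^{-1}&=\ord(h^{-3})+\sum_k\ord(h)(P_\theta-z_k)^{-1}\\
&=\ord(h^{-3})+\sum_kX_k,\qquad\text{with } s_i(X_k)\le s_i(\M(z_k,0)^{-1}).
\end{align*}
Put $N'=N+n+1\ge4$. We have $s_i(G^{-1})\le2h^{-N'}\big(1+h^{N'}s_i(\sum_kX_k)\big)$, and only the indices $i\le C_0h^{-n}$ contribute to $\LL(G^{-1})$. By \eqref{eq:rot},
\[
\LL(G(\zeta)^{-1})\le CN'h^{-n}\ell+\sum_k\sum_i\log\Big(1+\frac{h^{N'}}{s_i(z_k)}\Big)
\le CN'h^{-n}\ell+\sum_k\big(\Theta_N(z_k)+\ord(h)\big).
\]
The last step uses $\log(1+h^{n+1}x)\le\log^+x+h^{n+1}$.

The roots are given by $tg(z_k)/h\in\arg\zeta+2\pi\mathbb Z$. So the mean over $\zeta$ of $\sum_k\Theta_N(z_k)$ is at most $\frac t{2\pi h}\int\Theta_N\,d\sigma$. By \eqref{eq:key} and Lemma \ref{lem:T}, the lower limit in the statement is at least $\Lambda_0-\e(t)-CN'/t$. Let $t\to\infty$.
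\end{proof}

Let $m(z)$ be the number of indices $i$ with $s_i(z)<h^{N-n-2}$.

\begin{lemma}\label{lem:few}
If $N\ge2n+8$, then $\int m\,d\sigma\le Ch^{1-n}/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, $u_2(z_0)\ge-Ch^{-n}$, while $u_2\le Ch^{-n}$ on $\Omega$. So $\Delta u_2$ has mass $\le Ch^{-n}$ near $\overline I$. The function $\Theta_2$ vanishes for $\im z\ge h$, and $\Delta\Theta_2\le\Delta u_2$. By \eqref{eq:green},
\[
\int\Theta_2\,d\sigma=\int\Psi\,\Delta\Theta_2\le\int\Psi\,\Delta u_2\le Ch^{1-n}\ell .
\]
It remains to note that $\Theta_2\ge(N-n-4)\,\ell\,m$.
\end{proof}

In the next two lemmas $z\in\supp\sigma$ is fixed, and the estimates are uniform in $z$. Put $\E=\widetilde R(z,0)A$. It is uniformly bounded from $\C^d$ to every semiclassical Sobolev space $H_h^k$. For $Q,Q'=\ord(h^N)$, the resolvent identity and the symmetry of $\widetilde R$ give
\begin{equation}\label{eq:lin}
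\M(z,Q+Q')-\M(z,Q)=-i\,{}^t\E Q'\E+\ord(h^N\|Q'\|).
\end{equation}
We regard symmetric matrices as bilinear forms. The singular values of a form on a subspace are those of its matrix in an orthonormal basis.

\begin{lemma}\label{lem:form}
There is $c_1>0$ with the following property. Let $\V\subset\C^d$ be a subspace on which $\|\M(z,0)v\|\le h^{c_1}\|v\|$. Then there is a real potential
\[
q=\chi_0\diag\Big(\sum_{|k|\le h^{-2}}q_{j,k}e_k\Big)_{j=1,2},\qquad\sum_{j,k}|q_{j,k}|\le1,
\]
such that all singular values of the form ${}^t\E q\E$ on $\V$ are at least $h^{c_1}$.
\end{lemma}

\begin{proof}
We first recall the non-trapping estimate for the diagonal entries of $P_\theta$:
\begin{equation}\label{eq:nt}
\|u\|\le h^{-C}\|(P_{j,\theta}-z)u\|.
\end{equation}
The argument is that of \cite{Ma,SjZw2}. By (A1) there is a real $G_0\in C_0^\infty(T^*\R^n)$ with $H_{p_j}G_0\ge2$ on $p_{j,\theta}^{-1}(\overline I)$. For $\lambda=M\ell$,
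\[
P':=e^{-\lambda G_0^w}P_{j,\theta}e^{\lambda G_0^w}=P_{j,\theta}-ih\lambda(H_{p_{j,\theta}}G_0)^w+\ord(h^2\ell^2).
\]
Let $a$ equal $1$ near $p_{j,\theta}^{-1}(\overline I)$, with support in $\{\re H_{p_{j,\theta}}G_0\ge1\}$. Since $\im z\ge-Ch\ell$, G\aa rding's inequality gives, for large $M$,
\[
-\im\langle(P'-z)u,u\rangle\ge h\lambda\big(\tfrac12\|u\|^2-C\|(1-a^w)u\|^2\big).
\]
By ellipticity, $\|(1-a^w)u\|\le C\|(P'-z)u\|+\ord(h\ell)\|u\|$. Thus $h\lambda\|u\|\le C\|(P'-z)u\|$, and \eqref{eq:nt} follows.

Let $v\in\V$ and $u=\E v$. Then $(P_\theta-z)u=A\M v$ and $v=\M v-i\,{}^t\!Au$. By \eqref{eq:nt}, $\|v\|\le h^{-C}(\|\M v\|+\|\W u\|)$. Also $\|\W u\|^2\le C\|u\|_{H_h^2}\|u\|_{L^2(\supp W)}$. So, if $c_1$ is large,
\[
\|v\|\le h^{-C}\sup_{\supp W}|u|,
\]
with $C$ independent of $c_1$.

Regard the elements of $\E\V$ as scalar functions on $\supp W\times\{1,2\}$, and let $u^1,\dots,u^r$ be a basis. Choose Fekete points $y_1,\dots,y_r$, that is, points which maximize $|\det(u^i(y_{i'}))|$. Cramer's rule gives $\sup|u|\le\sum_i|u(y_i)|$ on $\E\V$. So the map $\mathrm{ev}:v\mapsto(\E v(y_i))_i$ is a bijection from $\V$ to $\C^r$, with inverse of norm $\le h^{-C}$. The ``potential'' $\sum_i\delta_{y_i}$ gives the form ${}^t\mathrm{ev}\circ\mathrm{ev}$, whose singular values are at least $h^{2C}$.

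Replace each Dirac mass by $\chi_0$ times its Fourier series truncated to $|k|\le h^{-2}$. Since $\E$ is bounded into every $H_h^k$, this changes the form by $\ord(h^\infty)$. Normalizing the coefficients costs a fixed power of $h$.
\end{proof}

\begin{lemma}\label{lem:prob}
Let $N\ge c_1+n+3$, and put $H(z,\omega)=u_N(z)-\log|\det\M(z,h^Nq_\omega)|$. If $m(z)=0$, then $H=\ord(h)$. If $m(z)\ge1$, then, for small $h$,
\[
\mathbb E\,\exp\big(cH(z,\omega)/m(z)\big)\le h^{-C}.
\]
\end{lemma}

\begin{proof}
Write $m=m(z)$. Freeze the $\omega_{j,k}$ with $|k|>h^{-2}$, and let $\omega$ denote the remaining $L=\ord(h^{-2n})$ variables. For complex $\omega$ with $|\omega|_\infty\le1/h$, the singular values of $\M(z,h^Nq_\omega)$ differ from the $s_i(z)$ by $\ord(h^{N-1})$. The $d-m$ largest change by factors $1+\ord(h^{n+1})$, so their product changes by a factor $1+\ord(h)$. This settles the case $m=0$. For $m\ge1$ it gives
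\begin{equation}\label{eq:Hlow}
H(z,\omega)\ge-Cm\ell\qquad\text{for }|\omega|_\infty\le1/h .
\end{equation}

\emph{One good potential.} Let $Q_0$ be the frozen part of $h^Nq_\omega$. Put $\lambda_0=h^{N+2s+1}$ and $\lambda_{k+1}=h^{2c_1+2}\lambda_k$. We construct real potentials $Q_k$ such that $\M_k=\M(z,Q_k)$ has at most $2^{-k}m$ singular values below $\lambda_k$. This holds for $k=0$.

Given $Q_k$, let $\V$ be spanned by the right singular vectors of $\M_k$ with singular values $<\lambda_{k+1}$, and $\V'$ by those with singular values $\ge\lambda_k$. If $\dim\V\le2^{-k-1}m$, take $Q_{k+1}=Q_k$. Otherwise apply Lemma \ref{lem:form} to $\V$, and take $Q_{k+1}=Q_k+h^{c_1+1}\lambda_kq$.

As $\M_k$ is symmetric, its left singular subspaces are the complex conjugates of the right ones. So the form $\M_k$ is block diagonal with respect to the singular subspaces. By \eqref{eq:lin}, the form $\M_{k+1}$ on $\V\oplus\V'$ has the following blocks. On $\V$ its singular values are $\ge\lambda_{k+1}/(2h)$. On $\V'$ they are $\ge\lambda_k/2$. The off-diagonal blocks are $\ord(h^{c_1+1}\lambda_k)$, and thus contribute only $\ord(\lambda_{k+1})$ to the Schur complement. So all singular values of this form exceed $\lambda_{k+1}$. Since $\V\oplus\V'$ has codimension $\le2^{-k-1}m$, the induction is complete.

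The sequence $Q_k$ is eventually constant. By the choice of $\lambda_0$, its limit is $h^Nq_{\omega^*}$ with $\omega^*\in(-1,1)^L$. The steps after the $k$-th change $\M_k$ by $o(\lambda_k)$. Hence the final matrix has at most $2^{-k}m$ singular values below $\lambda_k/2$, for every $k$. The logarithms of its $m$ smallest singular values add up to at least
\[
m\log(\lambda_0/2)-\sum_{k\ge0}2^{-k}m(2c_1+2)\ell\ \ge\ m\log h^{N-n-2}-Cm\ell .
\]
Therefore $H(z,\omega^*)\le Cm\ell$, with $C$ independent of $N$.

\emph{Most potentials.} For $\omega'$ on the boundary of the cube $[-1,1]^L$, restrict the holomorphic function $e^{-u_N(z)}\det\M$ to the line $\omega=\omega^*+r(\omega'-\omega^*)$. Its modulus $e^{-H}$ is at least $h^{Cm}$ at $r=0$. By \eqref{eq:Hlow}, it is at most $h^{-Cm}$ for $|r|\le1/(4h)$. Jensen's formula on this large disc shows that it has at most $C_1m$ zeros $\zeta_i$ in $|r|<2$. Divide by their Blaschke product for the disc $|r|<2$, and apply Harnack's inequality:
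\[
H\le Cm\ell+\sum_i\log\frac3{|r-\zeta_i|},\qquad0\le r\le1 .
\]
By H\"older's inequality, $\int_0^1e^{H/(2C_1m)}dr\le h^{-C}$. For the uniform measure on the cube, $r$ is independent of $\omega'$ and has density $Lr^{L-1}\le L$. We conclude by integrating in $\omega'$ and in the frozen variables.
\end{proof}

\begin{proposition}\label{prop:low}
Let $\beta>0$ and let $N$ be large. For small $h$, with probability at least $1-h^\beta$,
\[
\Lambda_h(h^Nq_\omega)\ge\Lambda_0-C(1+\beta)/N .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:green} to the function
\[
\log|\det\M(z,h^Nq_\omega)|-\log|\det\M(z,0)|=\Theta_N(z)-H(z,\omega).
\]
It is $\ord(h^{N-n-1})$ for $\im z\ge h$. Its Laplacian is $2\pi$ times the difference of the counting measures of the two sets of resonances. With \eqref{eq:Lam}, we get
\[
\Lambda_h(h^Nq_\omega)=\Lambda_h(0)+\frac{(2\pi h)^{n-1}}\ell\int\Theta_N\,d\sigma-\frac{(2\pi h)^{n-1}}\ell\int H\,d\sigma+o(1).
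\]
By Lemma \ref{lem:rev}, the first two terms add up to at least $\Lambda_0-o(1)$.

The set $\{m=0\}$ contributes $\ord(h)$ to $\int H\,d\sigma$. If $\overline m=\int m\,d\sigma$ is positive, apply the convexity of the exponential to the probability measure $m\,d\sigma/\overline m$. Lemma \ref{lem:prob} gives
\[
\mathbb E\exp\Big(\frac c{\overline m}\int_{\{m\ge1\}}H\,d\sigma\Big)\le h^{-C}.
\]
By Markov's inequality, $\int H\,d\sigma\le C(1+\beta)\ell\,\overline m+\ord(h)$ with probability at least $1-h^\beta$. Lemma \ref{lem:few} completes the proof.
\end{proof}

\subsection{End of the proofs}\label{ss:end}
Every continuous $\varphi\ge0$ compactly supported in $I=(E_0-a,E_0+a)$ is a uniform limit of positive parts of profiles. Indeed, approximate $\varphi-\e$ within $\e/2$ by a polynomial on $[E_0-2a,E_0+2a]$, and subtract $(2(E-E_0)/3a)^{2k}$ with $k$ large. As the measures $\mu_h$ have bounded mass, Proposition \ref{prop:up} gives Theorem \ref{th:2}(i).

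The functions $(\varphi(E)-y)_+$, with $\varphi$ a profile, span a dense subspace of $C_0(I\times[0,\infty))$. To see this, let $\lambda$ be a finite measure that annihilates them. By the above and dominated convergence, $\int\mathbf 1_J(E)(M-y)_+\,d\lambda=0$ for all open intervals $J\subset I$ and all $M\in\R$. Differentiating twice in $M$ gives $\lambda=0$. Since the $\mu_h^Q$ have bounded mass, it is enough to prove Theorem \ref{th:1} for finitely many such functions. This is done by Propositions \ref{prop:up} and \ref{prop:low}, applied with $\beta+1$.

It remains to prove Theorem \ref{th:2}(ii). Let $(\Phi_i)$ be a dense sequence in $C_0(I\times[0,\infty);\R)$ consisting of compactly supported functions. For a measure $\mu$, write $\pi_k(\mu)=(\int\Phi_i\,d\mu)_{i\le k}$. For an open box $\mathcal R\subset\R^k$ with rational vertices and an integer $l$, large depending on $k$, put
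\[
O_{\mathcal R,l}=\{V=(V_1,V_2);\ \pi_k(\mu_h)\in\mathcal R\text{ for some }h<1/l\}.
\]
At fixed $h$, the resonances depend continuously on the potentials in $L^\infty$. So these countably many sets are open, and the complement $\mathcal G$ of the union of their boundaries is residual.

Let $V$ satisfy (A1)--(A3), and let $\mathcal R$ contain $\pi_k(\mu_0)$. Given $r$, apply Theorem \ref{th:1} with $\supp\chi_0\subset B'$ and $s>n+r$. We obtain arbitrarily small $h$, and potentials $Q=h^Nq_\omega$ arbitrarily small in $C^r$, with $\pi_k(\mu_h^Q)\in\mathcal R$. This remains true if, at fixed $h$, we truncate the series of $q_\omega$ far enough, which makes $Q$ smooth. Thus $V$ belongs to the closure of $O_{\mathcal R,l}$. If $V\in\mathcal G$, it therefore belongs to $O_{\mathcal R,l}$ itself.

So for each $k$ there is $h_k<1/k$ with $|\pi_k(\mu_{h_k})-\pi_k(\mu_0)|<1/k$. As the masses are bounded, $\mu_{h_k}\to\mu_0$ vaguely. \qed

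\end{document}
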